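\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\RR{\mathcal R}
\def\GG{\mathcal G}
\def\WW{\mathcal W}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Pisot Cantor sets in the hierarchy of Piatetski-Shapiro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Pisot number $\theta>2$ of degree $d$, the Cantor set of constant ratio
$1/\theta$ is a finite union of $H^{(d)}$-sets. We prove that $d$ cannot be
replaced by any constant, even if countable unions are allowed: given $k$, the
natural measure on the Cantor set attached to $x^{n+1}-2x^n-1$ vanishes on every
$H^{(k)}$-set when $n$ is large.
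\end{abstract}
\maketitle

For $\theta>2$, the symmetric Cantor set of constant ratio $1/\theta$ is
$$
E_\theta=\Big\{(\theta-1)\sum_{i\ge1}\eps_i\theta^{-i}\ \Big|\ \eps_i\in\{0,1\}\Big\}.
$$
Choosing the digits $\eps_i$ by independent tosses of a fair coin, we get its
natural measure $\mu_\theta$. We also regard both objects as living on $\T=\R/\Z$.
A subset of $\T$ is a set of uniqueness if the only trigonometric series converging
to zero outside it is the zero series. A general reference is \cite{KL}.

The classical sufficient condition for uniqueness is a failure of density. A
sequence $(\xi_j)$ in $\R^k$ is \emph{normal} if $|m\cdot\xi_j|\to\infty$ for every
non-zero $m\in\Z^k$. A closed set $F\subset\T$ is an \emph{$H^{(k)}$-set} if there
are a normal sequence $(\xi_j)$ in $\Z^k$ and a non-empty open set
$\Omega\subset\T^k$ with
$$
x\xi_j\notin\Omega\qquad (x\in F,\ j=1,2,\dots).
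$$
Rajchman \cite{Ra} introduced the case $k=1$, which includes the ternary set $E_3$.
Piatetski-Shapiro \cite{PS} defined the general classes and proved that they consist
of sets of uniqueness. By Bary's theorem the same holds for their countable unions.
The hierarchy is strict: some $H^{(k+1)}$-sets are not countable unions of
$H^{(k)}$-sets \cite{PS}. Lyons \cite{Ly} studied the measures vanishing on these
classes, and Vlas\'ak \cite{V1} answered a question of his by showing that this
family of measures depends on $k$. Recently Vlas\'ak \cite{V2} obtained a measure
which vanishes on all $H^{(k)}$-sets for all $k$ but charges a set of uniqueness.
These examples are constructed for the purpose.

The best known application of the hierarchy is to $E_\theta$. Recall that a Pisot
number is a real algebraic integer $>1$ whose other conjugates lie in the open unit
disk. Salem \cite{Sa} showed that $E_\theta$ is not a set of uniqueness unless
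$\theta$ is a Pisot number. Conversely, let $\theta$ be a Pisot number of degree $d$.
Then $E_\theta$ is a finite union of $H^{(d)}$-sets. This is due to
Piatetski-Shapiro for $\theta>2^d$ and to Salem and Zygmund \cite{SZ} in general.
The extension to self-similar sets by Varj\'u and Yu \cite{VY} also works in a torus
of dimension $d$. These results leave open whether the higher classes are really
needed here. Is every such $E_\theta$ a countable union of Rajchman's sets, or at
least of $H^{(k)}$-sets with $k$ independent of $\theta$? To our knowledge neither
question has been decided. We answer both in the negative.

\begin{thm}
\label{main}
Let $\theta_n>2$ be the Pisot number with minimal polynomial $x^{n+1}-2x^n-1$.
For every $k\ge1$ there is $n_0(k)$ such that, for $n\ge n_0(k)$, we have
$\mu_{\theta_n}(F)=0$ for every $H^{(k)}$-set $F$. In particular, the set of
uniqueness $E_{\theta_n}$ cannot be covered by countably many $H^{(k)}$-sets.
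\end{thm}

Thus Cantor sets of constant ratio, and their natural measures, already separate
infinitely many levels of the hierarchy. A large degree alone does not have this
effect, as the following simple complement shows.

\begin{thm}
\label{main2}
Let $a\ge5$ and $n\ge1$ be integers, and let $\theta$ be the Pisot number with
minimal polynomial $x^{n+1}-ax^n-1$. Then $E_\theta$ is an $H^{(1)}$-set.
\end{thm}

\section{Preliminary}
\label{Prel}

In \S\S\ref{Prel}--\ref{Proof1} we take $n\ge2$ and put $P(x)=x^{n+1}-2x^n-1$. We
write $\|x\|$ for the distance from $x$ to $\Z$. Constants implied by $O$ and $\ll$
are absolute.

The polynomial $P$ has a root $\theta=\theta_n$ in $(2,3)$. From
$\theta-2=\theta^{-n}$ we get
\begin{equation}
\label{Factor}
P(x)=(x-\theta)\Big(x^n+\sum_{l=0}^{n-1}\theta^{-l-1}x^l\Big).
\end{equation}
Since $\sum_l\theta^{-l-1}<1$, the other roots $\alpha_1,\dots,\alpha_n$ lie in the
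open unit disk. As $P(0)\ne0$, it follows that $P$ is irreducible and $\theta$ is a
Pisot number. We have
$$
\lambda_j:=n\log|\alpha_j|=-\log|\alpha_j-2|\in(-\log3,0).
$$

Let $V$ be the space of real sequences $s=(s_i)_{i\in\Z}$ of the form
$s_i=\sum_{j=1}^nc_j\alpha_j^i$ with $c_j\in\C$. They satisfy
\begin{equation}
\label{Rec}
s_{i+1}=2s_i+s_{i-n}.
\end{equation}
For $r\in\Z$, we call $I_r=\{rn,rn+1,\dots,rn+n-1\}$ the $r$-th \emph{row}, and we put
$$
M_r(s)=\max_{i\in I_r}|s_i|,\qquad
N_r(s)=\Big(\sum_{i\in I_r}s_i^2\Big)^{1/2},\qquad
|s|_r=\Big(n\sum_{j=1}^n|c_j|^2e^{2r\lambda_j}\Big)^{1/2}.
$$
The last norm makes sense for real $r$ and decreases in $r$. By (\ref{Factor}), each
$|s_i|$ is at most the largest modulus of the $n$ preceding terms. Hence
$M_r(s)=\sup_{i\ge rn}|s_i|$. From this, (\ref{Rec}) and the range of $\lambda_j$,
\begin{equation}
\label{Step}
M_{r+1}(s)\le M_r(s)\le3M_{r+1}(s),\qquad |s|_{r+1}\le|s|_r\le3|s|_{r+1}.
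\end{equation}

\begin{lem}
\label{Roots}
\begin{enumerate}
\item There is an absolute constant $C_0$ such that $|s|_r\le C_0N_r(s)$ for all
$s\in V$ and $r\in\Z$.
\item For $\kappa\in\R$ and $\delta\ge1/n$, the number of $j$ with
$|\lambda_j-\kappa|\le\delta$ is $O(n\sqrt\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
From $P'(x)=x^{n-1}((n+1)x-2n)$ we have $|P'(\alpha_j)|\ge(n-1)/3\ge n/6$, while
$|P''|\le3n^2$ on the unit disk. By Taylor's formula, $|\alpha_j-\alpha_l|\ge1/(9n)$
for $j\ne l$. So the open disks $D_j$ of radius $1/(18n)$ around the $\alpha_j$ are
disjoint. They lie in the region $1-3/n<|x|<1+1/n$.

To prove (1), we may shift $s$ and assume $r=0$. For $|x|>1$ we have
$\sum_jc_j/(x-\alpha_j)=\sum_{i\ge0}s_ix^{-i-1}$. The product of this function with
$P$ is a polynomial, namely
$$
W(x)=\sum_{i=0}^ns_ix^{n-i}-2\sum_{i=0}^{n-1}s_ix^{n-1-i},
$$
and $c_j=W(\alpha_j)/P'(\alpha_j)$. Since $|s_n|\le N_0(s)$, the coefficient vector
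of $W$ has Euclidean norm at most $4N_0(s)$. Thus the mean of $|W|^2$ on any circle
$|x|=t\le1+1/n$ is $O(N_0(s)^2)$. By subharmonicity,
$$
\sum_j|W(\alpha_j)|^2\ll n^2\sum_j\int_{D_j}|W|^2\ll nN_0(s)^2,
$$
which gives $n\sum_j|c_j|^2\ll N_0(s)^2$.

For (2), let $\varphi_j$ be the argument of $\alpha_j$. Then
$e^{-2\lambda_j}=5-4\cos\varphi_j+O(1/n)$. For the indices in question,
$\cos\varphi_j$ is therefore confined to an interval of length $O(\delta)$, and
$\varphi_j$ to two arcs of length $O(\sqrt\delta)$. Their disks $D_j$ lie in a set of
area $O(\sqrt\delta/n)$, and the claim follows.
\end{proof}

Let $\Delta$ be the group of sequences $x=(x_i)\in\T^\Z$ which satisfy (\ref{Rec})
and tend to $0$ as $i\to\pm\infty$. This is the homoclinic group of the toral
automorphism defined by $P$ (cf.\ \cite{Sch}). We need the following standard facts.

\begin{lem}
\label{Homo}
Every $x\in\Delta$ satisfies $\sum_i\|x_i\|<\infty$ and has a unique lift $s\in V$,
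that is, $s_i\equiv x_i\pmod1$ for all $i$. The group $\Delta$ is torsion free. If
$k\le n$ and $x^1,\dots,x^k\in\Delta$ are independent over $\Z$, then their lifts are
independent over $\R$.
\end{lem}

\begin{proof}
For large $|i|$, the representatives of $x_i$ nearest to $0$ satisfy (\ref{Rec}) in
$\R$. They tend to $0$, so they agree with some $s\in V$ near $+\infty$, and with
$\gamma\theta^i$ for some $\gamma\in\R$ near $-\infty$. This gives the summability.
The recurrence can be run modulo $1$ in both directions, whence
$x_i\equiv s_i\equiv\gamma\theta^i$ for all $i$. A sequence in $V$ with integer terms
is zero, so the lift is unique. The map $x\mapsto z=(\gamma\theta^i-s_i)_i$ is an
injective homomorphism from $\Delta$ to $\Z^\Z$. Hence $\Delta$ is torsion free.

If $x^1,\dots,x^k$ are independent over $\Z$, then the corresponding integer
sequences $z^1,\dots,z^k$ are independent over $\R$. Suppose that $\sum_lu_ls^l=0$
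with $0\ne u\in\R^k$. Then $\sum_lu_lz^l_i=\gamma\theta^i$ for all $i$, with some
$\gamma\ne0$. So the $\Q$-span of $u_1,\dots,u_k$ contains
$\gamma,\gamma\theta,\dots,\gamma\theta^n$, and $k\ge n+1$.
\end{proof}

\section{Our strategy}
\label{Strat}

For $x=(x^1,\dots,x^k)\in\Delta^k$, write $x_i=(x^1_i,\dots,x^k_i)\in\T^k$ and
consider the compact set
$$
Y(x)=\Big\{\sum_{i\in\Z}\eps_ix_i\ \Big|\ \eps_i\in\{0,1\}\Big\}.
$$
We shall deduce Theorem \ref{main} from a covering property of these sets, which is
proved in \S\ref{Proof1}.

\begin{prop}
\label{Cover}
Let $k\ge1$ and let $n$ be sufficiently large in terms of $k$. Then $Y(x)=\T^k$
whenever $x^1,\dots,x^k\in\Delta$ are independent over $\Z$.
\end{prop}

The link with arbitrary normal sequences is the next lemma. As in Salem's argument
\cite{Sa}, a Fourier coefficient which does not tend to zero produces a
square-summable sequence. We use the inequality
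\begin{equation}
\label{Cos}
|\cos\pi t|\le\exp(-\|t\|^2).
\end{equation}

\begin{lem}
\label{Str1}
Assume that the conclusion of Proposition \ref{Cover} holds for $\theta$ in the
dimensions $1,\dots,k$. Let $(\xi_j)$ be a normal sequence in $\R^k$, and let
$\sigma_j$ be the image of $\mu_\theta$ under $t\mapsto t\xi_j\bmod\Z^k$. Then every
weak limit point of $(\sigma_j)$ has support $\T^k$.
\end{lem}

\begin{proof}
We absorb the factor $\theta-1$ into $\xi_j$ and assume that $\sigma_j\to\sigma$. Let
$H$ be the closed group of translations preserving $\supp\sigma$, and suppose that
$H\ne\T^k$. A basis $m_1,\dots,m_{k'}$ of its annihilator identifies $\T^k/H$ with
$\T^{k'}$, where $1\le k'\le k$, and the sequence
$(m_1\cdot\xi_j,\dots,m_{k'}\cdot\xi_j)$ is again normal. Passing to this quotient, we
may assume that $H=\{0\}$.

Then $\sigma$ is invariant under no non-zero translation, so the $m$ with
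$\widehat\sigma(m)\ne0$ generate $\Z^k$. For such an $m$, the formula
$|\widehat\sigma_j(m)|=\prod_{i\ge1}|\cos(\pi\theta^{-i}m\cdot\xi_j)|$ and (\ref{Cos})
give
\begin{equation}
\label{Bounded}
\limsup_{j\to\infty}\ \sum_{i\ge1}\|\theta^{-i}m\cdot\xi_j\|^2<\infty.
\end{equation}
The vectors satisfying (\ref{Bounded}) form a group, so it holds for all $m\in\Z^k$.

Choose integers $p_j\to\infty$ such that the first coordinate of $\theta^{-p_j}\xi_j$
has modulus in $[1/9,1/3]$ for large $j$. Along a subsequence, $\theta^{i-p_j}\xi_j$
converges in $\T^k$ to some $x_i$ for each $i\in\Z$. The limit satisfies (\ref{Rec}),
and it is square-summable by (\ref{Bounded}). Thus $x\in\Delta^k$, and $x_0\ne0$. Let
$y=(y^1,\dots,y^l)$ be a basis of the group generated by $x^1,\dots,x^k$. Then
$1\le l\le k$ and $x=Ay$ with a non-zero integer matrix $A$. By assumption,
$Y(x)=A\,Y(y)=A\,\T^l$ is a non-trivial subtorus.

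For fixed $N$ and large $j$, the law of $\sum_{|i|\le N}\eps_i\theta^{i-p_j}\xi_j$ is
a convolution factor of $\sigma_j$. Let $j\to\infty$ and then $N\to\infty$, taking
limit points of the complementary factors. We find that the law of
$\sum_{i\in\Z}\eps_ix_i$ is a convolution factor of $\sigma$. Hence
$\supp\sigma=Y(x)+X$ for some compact set $X$. This gives $Y(x)\subset H$, a
contradiction.
\end{proof}

\begin{lem}
\label{Str2}
Under the assumption of Lemma \ref{Str1}, $\mu_\theta(F)=0$ for every $H^{(k)}$-set $F$.
\end{lem}

\begin{proof}
Take $(\xi_j)$ and $\Omega$ as in the definition, and suppose that $\mu_\theta(F)>0$.
By martingale convergence there are sets $C_l\subset E_\theta$, each defined by fixing
the first $l$ digits, with $\mu_\theta(F\cap C_l)/\mu_\theta(C_l)\to1$. The normalized
restriction of $\mu_\theta$ to $C_l$ is the image of $\mu_\theta$ under a map
$t\mapsto t_l+\theta^{-l}t$. Choose $j(l)$ so that
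$\theta^{-l}|m\cdot\xi_{j(l)}|\ge l$ for all $m\in\Z^k$ with $0<|m|\le l$. Then
$(\theta^{-l}\xi_{j(l)})_l$ is a normal sequence. Along a subsequence, the associated
measures of Lemma \ref{Str1} converge to some $\sigma$, and $t_l\xi_{j(l)}$ converges
to some $y\in\T^k$. As $\Omega$ is open, we obtain $\sigma(\Omega-y)=0$, contrary to
Lemma \ref{Str1}.
\end{proof}

To prove Proposition \ref{Cover} we divide the rows into three classes. The subsums
over each of the first two classes fill a set whose measure is bounded below in terms
of $k$. The random subsum over the third class has uniformly small Fourier
coefficients. The difficulty is that $x$ has arbitrary height, so the rows needed in
the third class are not known in advance. We show that, apart from a fixed periodic
set, it suffices to reserve $2k$ rows in any long stretch, and that the first two
classes can spare them.

\section{Proof of Theorem \ref{main}}
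\label{Proof1}

Let $U\subset V$ be a subspace and $\eta>0$. We say that $r\in\Z$ is
\emph{$\eta$-peaked} for $U$ if $M_r(s)\ge\eta|s|_r$ for some non-zero $s\in U$. Our
first task is to bound the number of such $r$. The monotone quantity in the proof is
the one familiar from Brockett's double bracket flow \cite{Br}.

\begin{lem}
\label{Peak}
Given $k$ and $\eta$, there is an integer $Q=Q(k,\eta)\ge1$ with the following
property. If $n$ is large in terms of $k$ and $\eta$, then at most $Q$ integers are
$\eta$-peaked for any $k$-dimensional subspace $U\subset V$.
\end{lem}

\begin{proof}
Let $X\subset\C^n$ be the complex span of the coefficient vectors $c=(c_j)$ of the
elements of $U$. Put $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, and let
$\Pi=\Pi(t)$ be the orthogonal projection onto $e^{t\Lambda}X$. Writing
$\Pi=A(A^*A)^{-1}A^*$ with $A'=\Lambda A$, we find
$\Pi'=\Lambda\Pi+\Pi\Lambda-2\Pi\Lambda\Pi$. Therefore
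$$
\frac d{dt}\tr(\Pi\Lambda)=2g(t)^2,
$$
where $g(t)$ is the Hilbert--Schmidt norm of $(I-\Pi)\Lambda\Pi$. Since
$-k\log3\le\tr(\Pi\Lambda)\le0$, we have $\int_\R g^2\le k$. Fix $0<\eps<1$ and let
$n\ge\eps^{-1/2}$. For all but at most $k/\eps^2$ integers $r$, there is
$t\in[r-1,r]$ with $g(t)\le\eps$.

For such a $t$, take an orthonormal basis of $e^{t\Lambda}X$ consisting of
eigenvectors of $\Pi\Lambda\Pi$. If $w$ is one of them, with eigenvalue $\kappa$, then
$\sum_j(\lambda_j-\kappa)^2|w_j|^2\le\eps^2$. Split the indices according to whether
$|\lambda_j-\kappa|\le\sqrt\eps$ or not. Lemma \ref{Roots} (2) and the Cauchy--Schwarz
inequality give
$$
\sum_j|w_j|\ll(n\eps^{1/4})^{1/2}+(n\eps)^{1/2}\ll\sqrt n\,\eps^{1/8}.
$$
Expanding $e^{t\Lambda}c$ in this basis, we obtain for every $s\in U$
$$
M_r(s)\le\sum_j|c_j|e^{t\lambda_j}\ll\sqrt k\,\eps^{1/8}|s|_t
\le3\sqrt k\,\eps^{1/8}|s|_r.
$$
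So $r$ is not $\eta$-peaked, if $\eps$ is small enough in terms of $k$ and $\eta$.
\end{proof}

Call a set $\RR\subset\Z$ \emph{$(k,L)$-sparse} if any $L$ consecutive integers contain
at most $2k$ of its elements. It determines a partition of $\Z$ into the three classes
$$
\GG_e=\{r\notin\RR\mid r\equiv e\bmod6\}\quad(e=0,3),\qquad
\WW=\RR\cup(\Z\setminus3\Z).
$$
For a set $\mathcal A$ of integers we write $I(\mathcal A)=\bigcup_{r\in\mathcal A}I_r$.

\begin{lem}
\label{Large}
Given $k$, there are $L=L(k)$ and $c=c(k)>0$ such that the following holds for all
large $n$. If $x^1,\dots,x^k\in\Delta$ are independent over $\Z$ and $\RR$ is
$(k,L)$-sparse, then both sets
$$
Z_e=\Big\{\sum_{i\in I(\GG_e)}\eps_ix_i\ \Big|\ \eps_i\in\{0,1\}\Big\}\qquad(e=0,3)
$$
have Haar measure at least $c$ in $\T^k$.
\end{lem}

\begin{proof}
By Lemma \ref{Homo}, the lifts $s^1,\dots,s^k$ span a $k$-dimensional space
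$U\subset V$. Put $v_i=(s^1_i,\dots,s^k_i)\in\R^k$. Let $B_r\subset\R^k$ be the
ellipsoid with support function $u\mapsto|\sum_lu_ls^l|_r$. By (\ref{Step}),
$B_{r+1}\subset B_r\subset3B_{r+1}$. These ellipsoids shrink to $\{0\}$ as
$r\to+\infty$ and exhaust $\R^k$ as $r\to-\infty$. Set
$$
\ell=6(2k+1),\qquad\eta=\min\Big\{\frac1k,\frac1{2\cdot3^\ell C_0^2}\Big\},\qquad
Q=Q(k,\eta),\qquad L=6(2k+Q+1).
$$

Suppose that $r$ is not $\eta$-peaked. Then $v_i\in\eta B_r$ for $i\in I_r$. By Lemma
\ref{Roots} (1), each non-zero $s\in U$ satisfies
$$
\frac12\sum_{i\in I_r}|s_i|\ge\frac{N_r(s)^2}{2M_r(s)}\ge\frac{|s|_r}{2C_0^2\eta}
\ge3^\ell|s|_r\ge|s|_{r-\ell}.
$$
Comparing support functions, we see that every point of $B_{r-\ell}$ has the form
$\sum_{i\in I_r}t_iv_i$ with $|t_i|\le1/2$. We round as in \cite{BF}. At a vertex of
the polytope of such representations, at most $k$ of the $t_i$ differ from $\pm1/2$.
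Replacing them by $\pm1/2$ moves the sum by an element of $k\eta B_r\subset B_r$. Hence
\begin{equation}
\label{Net}
B_{r-\ell}\subset S_r+B_r,\qquad\text{where }
S_r=\Big\{\sum_{i\in I_r}\pm\tfrac12v_i\Big\}.
\end{equation}

Fix $e$, and call $r$ good if $r\in\GG_e$ and $r$ is not $\eta$-peaked. Any $L$
consecutive integers contain a good one. Choose a good $r_1$ such that $B_{r_1}$
contains a unit cube, and let $r_1<r_2<\cdots$ be the good integers from $r_1$ on. If
$r_{j+1}-r_j>\ell$, then the $2k+1$ integers $r_j+6,r_j+12,\dots,r_j+\ell$ are not
good, so one of them is $\eta$-peaked. This happens for at most $Q$ indices $j$.

We can therefore write $B_{r_j}\subset\Phi_j+B_{r_{j+1}-\ell}$, where $\Phi_j=\{0\}$
with at most $Q$ exceptions. In the exceptional cases
$B_{r_j}\subset3^LB_{r_{j+1}-\ell}$, so the usual volume argument allows us to take
$\Phi_j$ with at most $D=(1+2\cdot3^L)^k$ elements. By (\ref{Net}),
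$$
B_{r_j}\subset\Phi_j+S_{r_{j+1}}+B_{r_{j+1}}.
$$
We iterate this inclusion and pass to the limit. Since $v_i$ decays exponentially as
$i\to+\infty$, the set $S=\sum_{j\ge2}S_{r_j}$ is compact, and $B_{r_1}$ is covered by
at most $D^Q$ translates of $S$. The image of $S$ in $\T^k$ thus has measure at least
$c=D^{-Q}$. This image is a translate of a subset of $Z_e$.
\end{proof}

We now choose the reserved set $\RR$. The coefficient $2$ in (\ref{Rec}) is essential
here, through Vi\`ete's identity
\begin{equation}
\label{Viete}
\prod_{l=0}^{h-1}\cos(2^l\pi t)=\frac{\sin(2^h\pi t)}{2^h\sin(\pi t)}.
\end{equation}

\begin{lem}
\label{Select}
Let $k,L\ge1$ and $0<\delta<1$, and let $n$ be large in terms of these. Then for every
$k$-dimensional subspace $U\subset V$ there is a $(k,L)$-sparse set $\RR$ with
\begin{equation}
\label{Small}
\prod_{i\in I(\WW)}|\cos\pi s_i|\le\delta\qquad\text{for all non-zero }s\in U.
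\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the sequences violating (\ref{Small}).} Put $K=11\log(1/\delta)$.
Suppose that $s\ne0$ violates (\ref{Small}) for some $\RR$. By (\ref{Cos}), the sum of
$\|s_i\|^2$ over $I(\Z\setminus3\Z)$ is at most $\log(1/\delta)$. For $i\in I(3\Z)$,
both $i+n$ and $i+n+1$ belong to $I(\Z\setminus3\Z)$, and (\ref{Rec}) gives
$\|s_i\|^2\le5\|s_{i+n}\|^2+5\|s_{i+n+1}\|^2$. Hence
\begin{equation}
\label{Light}
\sum_{i\in\Z}\|s_i\|^2\le K.
\end{equation}
The numbers $M_r(s)$ tend to $0$ as $r\to+\infty$, and to $\infty$ as $r\to-\infty$ by
Lemma \ref{Roots} (1). Let $r(s)$ be the largest $r$ with $M_r(s)\ge1/10$. By
(\ref{Step}),
\begin{equation}
\label{Last}
1/10\le M_{r(s)}(s)\le3/10.
\end{equation}
On this row $|s_i|=\|s_i\|$, so $N_{r(s)}(s)\le\sqrt K$. It follows that $r(s)$ is
$\eta'$-peaked for $U$, where $\eta'=1/(10C_0\sqrt K)$.

\emph{Step 2: passage to a limit.} Suppose that the lemma fails for infinitely many
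$n$, with subspaces $U_n$. Fix a non-principal ultrafilter on this set of $n$. Below,
``$\lim$'', ``$o(1)$'' and ``almost all $n$'' refer to it.

Put $Q'=Q(k,\eta')$. By Lemma \ref{Peak}, for almost all $n$ the $\eta'$-peaked
integers for $U_n$ are contained in a list $r_n^1,\dots,r_n^{Q'}$. For two of these
$Q'$ sequences, either the difference is the same for almost all $n$, or its modulus
has limit $\infty$. Call them equivalent in the first case, and choose one
representative from each class.

Let $(r_n)$ be a representative. A \emph{family} attached to it is a sequence
$\mathbf s=(s^{(n)})$ with $s^{(n)}\in U_n$ and $\lim M_{r_n}(s^{(n)})<\infty$. We
shall omit the superscript $(n)$. By (\ref{Step}), $\lim M_{r_n+\rho}(s)<\infty$ for
every $\rho\in\Z$. We put
$$
J_\rho=I_{r_n+\rho},\qquad a_\rho(\mathbf s)=\lim\max_{i\in J_\rho}\|s_i\|.
$$
We say that $\mathbf s$ \emph{starts at} $\rho$ if $a_\rho(\mathbf s)>0$ and
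$a_{\rho'}(\mathbf s)=0$ for all $\rho'<\rho$.

\emph{Step 3: for each representative, families start at no more than $k$ values of
$\rho$.} Suppose first that $\mathbf s$ starts at $\rho$, and let
$0<a\le\min\{a_\rho(\mathbf s),1/4\}$. We claim that
\begin{equation}
\label{Multiple}
a_\rho(b\mathbf s)\ge a/2\qquad\text{for every integer }b\ne0.
\end{equation}
For almost all $n$ there is a first index $p\in J_\rho$ with $\|s_p\|\ge a/(2|b|)$,
and it satisfies $\|s_{p-1}\|<a/(2|b|)$. Moreover $\|s_{p-1-n}\|=o(1)$. By
(\ref{Rec}),
$$
a/2\le|b|\,\|s_p\|\le a+o(1)<1/2.
$$
Thus $\|bs_p\|=|b|\,\|s_p\|\ge a/2$, which proves (\ref{Multiple}).

Now suppose that $\mathbf s^0,\dots,\mathbf s^k$ start at $\rho_0<\dots<\rho_k$, and
choose $a$ suitable for all of them. Equip $U_n$ with the norm $M_{r_n+\rho_0}$. For
almost all $n$, the norms of $s^0,\dots,s^k$ are bounded by a constant $B$. For an
integer $A\ge1$, the $(A+1)^{k+1}$ combinations $\sum_lb_ls^l$ with
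$b_l\in\{0,\dots,A\}$ lie in a ball of radius $(k+1)AB$. As $\dim U_n=k$, a subset of
this ball with mutual distances greater than $a/4$ has at most $(1+8(k+1)AB/a)^k$
elements. For a large $A$, independent of $n$, the pigeonhole principle gives a
non-zero integer vector $(b_l)$ with $|b_l|\le A$ and
$$
M_{r_n+\rho_0}\Big(\sum_lb_ls^l\Big)\le a/4.
$$
There are finitely many such vectors, so one of them works for almost all $n$. Let $j$
be the least index with $b_j\ne0$. By (\ref{Step}),
$a_{\rho_j}(\sum_lb_l\mathbf s^l)\le a/4$. On the other hand
$a_{\rho_j}(\mathbf s^l)=0$ for $l>j$, so this quantity equals
$a_{\rho_j}(b_j\mathbf s^j)\ge a/2$. This contradiction completes Step 3.

Let $\RR_n$ consist of the integers $r_n+\rho$ and $r_n+\rho+1$, where $(r_n)$ runs
over the representatives and $\rho$ over the values at which an attached family
starts. Each representative contributes at most $2k$ integers, at bounded distance
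from $r_n$. Hence $\RR_n$ is $(k,L)$-sparse for almost all $n$. By the choice of
$U_n$, for these $n$ some non-zero $s\in U_n$ violates (\ref{Small}) with
$\RR=\RR_n$. By Step 1, there are a representative $(r_n)$ and an integer $\rho^*$ such
that $r(s)=r_n+\rho^*$ for almost all $n$. By (\ref{Step}) and (\ref{Last}), these $s$
form a family $\mathbf s$ attached to $(r_n)$. Writing $a_\rho=a_\rho(\mathbf s)$, we
have $a_{\rho^*}\ge1/10$.

\emph{Step 4: this family starts somewhere.} From (\ref{Light}) we have
$\sum_\rho a_\rho^2\le K$, so $a_\rho\to0$ as $\rho\to-\infty$. Let $\rho$ be such that
$a_{\rho-1},a_\rho,a_{\rho+1}<1/4$, and let $t_i$ be the representative of
$s_i\bmod1$ nearest to $0$. For almost all $n$, the $t_i$ satisfy (\ref{Rec}) in $\R$
on $J_{\rho-1}\cup J_\rho\cup J_{\rho+1}$, because $t_{i+1}-2t_i-t_{i-n}$ is an
integer of modulus less than $1$. With $q=\lfloor n/2\rfloor$, this gives
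$$
t_i=2^{-q}t_{i+q}-\sum_{l=0}^{q-1}2^{-l-1}t_{i+l-n}\qquad(i\in J_\rho).
$$
If $i$ is among the first $q$ indices of $J_\rho$, then all the indices $i+l-n$ lie in
$J_{\rho-1}$. For any $i\in J_\rho$, they lie in $J_{\rho-1}$ or among the first $q$
indices of $J_\rho$. Using the formula twice, we get
$$
\max_{i\in J_\rho}|t_i|\le2^{1-q}+\max_{i\in J_{\rho-1}}|t_i|.
$$
So $a_\rho\le a_{\rho-1}$ for all sufficiently negative $\rho$. Since $a_\rho\to0$ as
$\rho\to-\infty$, all these $a_\rho$ vanish. As $a_{\rho^*}>0$, the family starts at
some value, which we now call $\rho$.

\emph{Step 5: conclusion.} By construction $J_\rho\cup J_{\rho+1}\subset I(\RR_n)$.
Choose $p\in J_\rho$ maximizing $\|s_p\|$, and fix $h$ with
$2^h\sin(\pi a_\rho)>1/\delta$. We have $\|s_i\|=o(1)$ uniformly on
$J_{\rho-2}\cup J_{\rho-1}$, and by (\ref{Rec}) also on the first $h$ indices of
$J_\rho$. In particular $\|s_{p+l-n}\|=o(1)$ for $0\le l<h$. Using (\ref{Rec}) again,
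we get $\|s_{p+l}-2^ls_p\|=o(1)$ for $0\le l<h$. Now (\ref{Viete}) yields
$$
\lim\prod_{l=0}^{h-1}|\cos\pi s_{p+l}|\le\frac1{2^h\sin(\pi a_\rho)}<\delta.
$$
For almost all $n$ the indices $p,\dots,p+h-1$ belong to $I(\RR_n)$, and so $s$
satisfies (\ref{Small}). This contradicts the choice of $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Cover}]
Take $L$ and $c$ from Lemma \ref{Large}. Apply Lemma \ref{Select} with $\delta=c/2$ to
the span $U$ of the lifts $s^1,\dots,s^k$. Let $\nu$ be the law of
$\sum_{i\in I(\WW)}\eps_ix_i$ on $\T^k$. For non-zero $m\in\Z^k$, the sequence
$s=\sum_lm_ls^l$ is a non-zero element of $U$, so
$$
|\widehat\nu(m)|=\prod_{i\in I(\WW)}|\cos\pi s_i|\le c/2.
$$
For $e=0,3$, let $f_e$ be the indicator function of $Z_e$ divided by its measure. Then
$\int f_e=1$ and $\int f_e^2\le1/c$. The function $f_0*f_3*\nu$ is continuous, with an
absolutely convergent Fourier series. By the Cauchy--Schwarz inequality and Parseval's
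identity, at every point of $\T^k$,
$$
f_0*f_3*\nu\ \ge\ 1-\frac c2\sum_{m\ne0}|\widehat f_0(m)\widehat f_3(m)|\ \ge\ \frac12.
$$
This function vanishes outside $Z_0+Z_3+\supp\nu$, which equals $Y(x)$ because
$\GG_0,\GG_3,\WW$ partition $\Z$. Hence $Y(x)=\T^k$.
\end{proof}

Choose $n_0(k)$ so that Proposition \ref{Cover} applies in the dimensions $1,\dots,k$
for all $n\ge n_0(k)$. Then Lemma \ref{Str2} gives Theorem \ref{main}. \qed

\begin{rem}
Let $k_n$ be the least $k$ for which $E_{\theta_n}$ is a countable union of
$H^{(k)}$-sets. The theorem of Salem and Zygmund gives $k_n\le n+1$, and we have shown
that $k_n\to\infty$. We do not determine $k_n$. The compactness argument in Lemma
\ref{Select} gives no rate of growth.
\end{rem}

\section{Proof of Theorem \ref{main2}}

Let $\theta>a$ be the positive root of $x^{n+1}-ax^n-1$. Since $\theta-a=\theta^{-n}$,
the factorization (\ref{Factor}) holds for this polynomial as well, and $\theta$ is a
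Pisot number of degree $n+1$. Define integers by $\xi_i=0$ for $i<n$, $\xi_n=1$, and
$\xi_{i+1}=a\xi_i+\xi_{i-n}$ for $i\ge n$. Then $\xi_i\to\infty$, and there is
$\gamma>0$ such that $t_i=\gamma\theta^i-\xi_i$ decays exponentially as
$i\to\pm\infty$. The quantity $t_{i+1}-at_i-t_{i-n}$ equals $-1$ for $i=n-1$ and $0$
otherwise. Taking absolute values and summing, we get
$a\sum_i|t_i|\le2\sum_i|t_i|+1$. Therefore
$$
\sum_{i\in\Z}|t_{i+1}-t_i|\le\frac2{a-2}\le\frac23.
$$
For $x=(\theta-1)\sum_{i\ge1}\eps_i\theta^{-i}\in E_\theta$, we have
$$
\xi_jx=\gamma\theta^jx-t_jx\equiv\sum_{i\ge1}\eps_i(t_{j-i+1}-t_{j-i})-t_jx\pmod1.
$$
The sum on the right lies in an interval of length at most $2/3$ which depends on
neither $x$ nor $j$, and $t_jx\to0$ uniformly. Hence $\xi_jE_\theta$ avoids a fixed
open arc for all large $j$. \qed

\end{document}
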